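\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\tN}{\widetilde N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\rP}{\mathrm P}
\newcommand{\rCP}{\mathrm{CP}}
\newcommand{\U}{\mathrm U}

\title{Basic hypergeometric sum/integrals for unitary groups\\ and Aharony duality on the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The supersymmetric index on $\RP^2\times S^1$ has so far been available only for abelian gauge groups. We define it for $\U(N)$ with $N_f$ flavours, for both parity conditions $\rP$ and $\rCP$, and prove that it is invariant under Aharony duality $\U(N)\leftrightarrow\U(N_f-N)$ in every rank. Besides the sectors known from the abelian theory, the index contains sectors in which the antipodal map exchanges two colours. Together they form a Pfaffian, which we evaluate as a linear combination of vortex series. The duality then follows from Kajihara's Euler transformation. A limit gives a transformation for theories with a monopole superpotential. Its first case is the beta integral of Gahramanov, H{\i}rl{\i}, Kanber and Rosengren.
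\end{abstract}

\section{Introduction}

The index of a 3d $\mathcal N=2$ gauge theory on $S^2\times S^1$ is a sum of basic hypergeometric integrals over magnetic fluxes \cite{Kim,IY}, so every duality predicts an identity between such sums. Aharony duality \cite{Aharony} relates $\U(N)$ and $\U(N_f-N)$ theories with $N_f$ flavours, and here the identity is well understood. The index is bilinear in vortex series \cite{HKP}. These series obey a wall-crossing formula \cite{HYY}, which is Kajihara's Euler transformation \cite{Kajihara,Yoshida}.

Much less is known when $S^2$ is replaced by its antipodal quotient. Tanaka, Mori and Morita introduced the index on $\RP^2\times S^1$ \cite{TMM1,TMM2}. They found two parity conditions for a vector multiplet, $\rP$ and $\rCP$, the second of which includes charge conjugation, and they proved mirror symmetry for $\U(1)$ with one flavour. Mori and Tanaka extended this to several flavours \cite{MT}. Recently Gahramanov, H{\i}rl{\i}, Kanber and Rosengren obtained a new beta integral from $\U(1)$ with three flavours \cite{GHKR}. All of these gauge groups are abelian. The non-abelian case was left open in \cite{TMM2}, because the measure on the localisation locus was not known. Without it one cannot even state Aharony duality for $\U(1)$ with three flavours.

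Here we treat $\U(N)$ for all $N$ and both parity conditions. Our main result, Theorem~\ref{thm:main}, is the equality of the indices of Aharony dual theories for all $0\le N\le N_f$. To our knowledge it is the first identity on $\RP^2\times S^1$ with a non-abelian gauge group. The new ingredient is a family of sectors in which the antipodal map exchanges two colours. In the $\rP$ case they carry monopole flux, and the duality is false without them. The non-abelian measure has poles unrelated to the matter fields, and these poles cancel in the sum over sectors. What remains is \emph{linear} in the vortex series (Proposition~\ref{prop:fact}). This takes the place of the factorisation into two holomorphic blocks, which is not expected on $\RP^2\times S^1$ \cite{GHKR}. Corollary~\ref{cor:mon} extends the integral of \cite{GHKR} to a transformation between any two ranks.

The identities are statements about explicit convergent sum/integrals. We obtain these sum/integrals by combining the one-loop factors of \cite{TMM1,TMM2} with the Weyl integration formula in each sector (Section~\ref{sec:phys}). We do not derive them independently from a path integral, and the signs of the sectors are part of the definition. In the $\rCP$ case we do not include flavour fluxes.

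Section~\ref{sec:gamma} introduces the gamma function of $\RP^2$, and Section~\ref{sec:vortex} recalls Kajihara's transformation. Section~\ref{sec:pf} contains the Pfaffian identities. The sum/integrals are defined in Section~\ref{sec:main}, where the main theorem is proved. Special cases and the gauge theory interpretation are in Section~\ref{sec:phys}, and Section~\ref{sec:concl} lists some open problems.

\section{The gamma function of the projective plane}\label{sec:gamma}

Fix $0<q<1$ and write $q=e^{2\pi i\tau}$ with $\tau\in i\mathbb R_{>0}$. We use the standard symbols $(y;q)_k$ and $(y;q)_\infty$, and
\[
\theta(y;q)=(y;q)_\infty(q/y;q)_\infty,\qquad \theta(y)=\theta(y;q),\qquad [u]=2\sin\pi u .
\]
For $\varepsilon\in\{0,1\}$ let
\begin{equation}
g_\varepsilon(y)=\frac{(q^{1+\varepsilon}/y;q^2)_\infty}{(q^{\varepsilon}y;q^2)_\infty},\qquad
g(y)=g_0(y)g_1(y)=\frac{(q/y;q)_\infty}{(y;q)_\infty}.
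\end{equation}
Then $g_\varepsilon(y)g_\varepsilon(q/y)=1$.

Elements of the group $X=\C\times\Z_2$ are written $\xi=(u,\varepsilon)$, and we put $\varpi=(\tau,1)$ and $\sigma=(0,1)$. Residues on $X$ are taken in the variable $u$. Define
\begin{equation}
G(u,\varepsilon)=i^{\varepsilon}\,e^{\pi i(-1)^\varepsilon(2u-\tau)/4}\,g_\varepsilon(e^{2\pi iu})\quad(\varepsilon=0,1),\qquad
\kappa=q^{1/8}\frac{(q^2;q^2)_\infty}{(q;q^2)_\infty}.
\end{equation}
Apart from the factor $i^\varepsilon$, this is the chiral one-loop determinant of \cite{TMM2}. The product formula gives
\begin{equation}\label{Gprop}
G(\xi+\varpi)=[u]\,G(\xi),\qquad G(u+1,\varepsilon)=i(-1)^\varepsilon G(u,\varepsilon),\qquad G(u,\varepsilon)G(\tau-u,\varepsilon)=(-1)^\varepsilon .
\end{equation}
Up to integer shifts of $u$, the poles of $G$ are the points $-k\varpi$ with $k\ge0$. They are simple, and the residue at $(0,0)$ is $i/(2\pi\kappa)$.

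We also need the elliptic function
\begin{equation}
s(\xi)=(-1)^\varepsilon\frac{G(\xi+\sigma)}{G(\xi)},\qquad\text{for which}\qquad
s(u,0)=iq^{1/4}e^{-\pi iu}\frac{\theta(e^{2\pi iu};q^2)}{\theta(qe^{2\pi iu};q^2)} .
\end{equation}
It is a multiple of Jacobi's sn, and it satisfies
\begin{equation}\label{sprop}
s(-\xi)=s(\xi+\varpi)=s(u+1,\varepsilon)=-s(\xi),\qquad s(\xi)s(\xi+\sigma)=-1,\qquad \frac1{G(\xi)G(-\xi)}=[u]\,s(\xi).
\end{equation}
Up to integer shifts, its zeros are $\Z\varpi$ and its poles are $\sigma+\Z\varpi$. All are simple, and the residue at $\sigma$ is $-1/(2\pi\kappa^2)$.

Finally, if $\xi-\xi'=m\varpi+\sigma$ with $m\geq0$, then
\begin{equation}\label{pair}
G(\xi)G(\xi')=i^{m+1}e^{-\pi im(u+u'-\tau)/2}\,\frac{(qe^{-2\pi iu'};q)_\infty}{(e^{2\pi iu};q)_\infty},\qquad s(\xi)s(\xi')=(-1)^{m+1}.
\end{equation}
This is immediate for $m=0$, and follows in general from \eqref{Gprop} and \eqref{sprop}. The first expression is the index of a chiral multiplet on $S^2\times S^1$ with flux $m$. It does not depend on $\varepsilon$.

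\section{The vortex series and Kajihara's transformation}\label{sec:vortex}

From now on $0\le N\le N_f$ and $\tN=N_f-N$. Indices $j,l$ run over $\{1,\dots,N_f\}$ unless stated otherwise. For $t,r\in(\C^*)^{N_f}$ and a subset $J$ of size $N$, define
\begin{equation}\label{F}
F_J(t,r;\zeta)=\sum_{k\in\Z_{\ge0}^J}\zeta^{|k|}\prod_{\substack{i,j\in J\\ i<j}}\frac{t_iq^{k_i}-t_jq^{k_j}}{t_i-t_j}\prod_{j\in J}\prod_{l}\frac{(t_jr_l;q)_{k_j}}{(qt_j/t_l;q)_{k_j}},
\end{equation}
where $|k|=\sum_jk_j$. If $t_j/t_l\notin q^{\Z}$ for $j\neq l$, the series converges absolutely for $|\zeta|<1$.

\begin{theorem}[{\cite[Theorem 1.1]{Kajihara}}]\label{thm:kaj}
Let $\tilde t_j=q^{1/2}/t_j$, $\tilde r_j=q^{1/2}/r_j$ and $\tilde\zeta=\zeta q^{-\tN}\prod_lt_lr_l$. If $|\zeta|,|\tilde\zeta|<1$, then
\begin{equation}
F_J(t,r;\zeta)=\frac{(\tilde\zeta;q)_\infty}{(\zeta;q)_\infty}\,F_{J^c}(\tilde t,\tilde r;\tilde\zeta).
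\end{equation}
\end{theorem}

In Kajihara's notation, take $c=q$, $(x_j,a_j)=(t_j,t_jr_j)$ for $j\in J$, and $(y_l,b_l)=(1/t_l,t_lr_l)$ for $l\notin J$. When $J$ or $J^c$ is empty, the statement is Milne's multivariable $q$-binomial theorem.

\section{Pfaffian identities}\label{sec:pf}

Let $e_1,\dots,e_N$ be the standard basis of $\C^N$. We work in its exterior algebra, and write $\langle\,\cdot\,\rangle$ for the coefficient of $e_1\wedge\dots\wedge e_N$. The first lemma is a form of de Bruijn's formula \cite{deBruijn}.

\begin{lemma}\label{lem:db}
Let $\phi$ be a $\C^N$-valued function on a measure space, $k$ an antisymmetric kernel and $\ell$ a scalar function, and put
\[
\omega=\frac12\iint k(x,x')\,\phi(x)\wedge\phi(x'),\qquad \lambda=\int\ell(x)\,\phi(x).
\]
Let $\Pf_n$ be the Pfaffian of $(k(x_i,x_j))_{i,j\le n}$, bordered by the last column $(\ell(x_i))$ if $n$ is odd. If the two integrals converge absolutely, the degree $n$ part of $e^\omega\wedge(1+\lambda)$ is
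\[
\frac1{n!}\int\Pf_n\;\phi(x_1)\wedge\dots\wedge\phi(x_n).
\]
\end{lemma}

\begin{proof}
Let $n=2p$ or $2p+1$. The Pfaffian has $n!/(2^pp!)$ terms. After relabelling the variables, each contributes $(2\omega)^p$ or $(2\omega)^p\wedge\lambda$, respectively.
\end{proof}

The next lemma is the known Pfaffian evaluation for sn; see \cite[Lemma 3.1]{Rosengren} for a version with another half period. We include the proof to fix the signs.

\begin{lemma}\label{lem:sn}
For even $n$, $\ \Pf\big(s(\xi_i-\xi_j)\big)_{i,j\le n}=\prod_{i<j}s(\xi_i-\xi_j)$.
\end{lemma}

\begin{proof}
Both sides are antisymmetric. As functions of $\xi_1$, they change sign under $u_1\mapsto u_1+1$ and under $\xi_1\mapsto\xi_1+\varpi$, and have simple poles at the translates of $\xi_j+\sigma$. Their residues at $\xi_2+\sigma$ agree by induction on $n$, because $s(\xi)s(\xi+\sigma)=-1$ and $n-2$ is even. The difference is therefore entire, $2\tau$-periodic and $1$-antiperiodic in $u_1$, so it vanishes.
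\end{proof}

\begin{lemma}[Okada \cite{Okada}]\label{lem:okada}
Let $\Theta(y)=\theta(z_1y)\theta(z_2y)/\theta(z_1)\theta(z_2)$. For even $n$,
\begin{equation}
\Pf\left(\frac{x_j\,\theta(x_i/x_j)\,\Theta(x_ix_j)}{\theta(x_ix_j)}\right)_{i,j\le n}=\Theta(x_1\cdots x_n)\prod_{i<j}\frac{x_j\,\theta(x_i/x_j)}{\theta(x_ix_j)} .
\end{equation}
For odd $n$ the same formula holds with the matrix bordered by the last column $(\Theta(x_i))$.
\end{lemma}

The even case is Okada's elliptic Schur Pfaffian in multiplicative notation. The odd case follows from it by putting $x_{n+1}=1$.

\section{$\U(N)$ sum/integrals}\label{sec:main}

\subsection{Definitions}

For the $\rP$ condition, take $a_j=(A_j,\alpha_j)$ and $b_j=(B_j,\beta_j)$ in $X$. Let $A,B,\alpha,\beta$ denote the sums of $A_j,B_j,\alpha_j,\beta_j$ over $j$. Put
\begin{equation}
t_j=e^{2\pi iA_j},\qquad r_j=e^{2\pi iB_j},\qquad Y=e^{\pi i((\tN+1)\tau-A-B)} .
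\end{equation}
Take also $\eta=\pm1$ and $\nu\in\frac12\Z_{\ge0}$ with $2\nu\equiv\alpha+\beta\pmod2$. Throughout, we assume that the $t_j$ are distinct and
\begin{equation}\label{domP}
0<\im A_j,\ \im B_j<\tfrac12\im\tau .
\end{equation}
By \eqref{Gprop}, the weight
\begin{equation}
W(\xi)=e^{-2\pi i\nu u}\,\eta^\varepsilon\prod_jG(a_j+\xi)\,G(b_j-\xi)
\end{equation}
is $1$-periodic in $u$. We write $\int d\xi=\kappa\sum_{\varepsilon=0,1}\int_0^1du$.

\begin{definition}\label{def:P}
For $|Y|<1$, the sum/integral of type $\rP$ is
\begin{multline}\label{IP}
I^\rP_N(a,b;\nu,\eta)=\sum_{n+2p=N}\frac1{n!\,p!}\sum_{m\in\Z_{>0}^p}\int d\xi_1\cdots d\xi_n\int_{[0,1]^p}\prod_{c=1}^p i\,(-1)^{m_c+N(m_c+1)}\,dw_c\\
\times\prod_{1\le i<j\le n}s(\xi_i-\xi_j)\prod_{1\le i<j\le N}[u_i-u_j]\prod_{i=1}^NW(\xi_i),
\end{multline}
where $\xi_{n+2c-1}=(w_c+m_c\tau/2,\,0)$ and $\xi_{n+2c}=(w_c-m_c\tau/2,\,m_c+1)$.
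\end{definition}

For the $\rCP$ condition, take distinct $t_j\in\C^*$, together with $z\in\C^*$ and $h\in\{0,1\}$. Put $Y=q^{(\tN+1)/2}/\prod_jt_j$ and $Z=Yz$, and assume
\begin{equation}\label{domCP}
q^{1/2}<|t_j|<1,\qquad q<|Yz^{\pm1}|<1 .
\end{equation}
Let $\Lambda=\{\pm q^k:k\in\Z\}$ and $\chi(\pm q^k)=(\pm1)^hZ^k$, and define
\begin{equation}
V(y)=\prod_j\frac{(qy/t_j;q)_\infty}{(t_jy;q)_\infty},\qquad S(y)=\frac{y\,\theta(qy^2;q^2)}{\theta(y^2;q^2)},\qquad \rho=\frac{(q;q^2)_\infty}{(q^2;q^2)_\infty}.
\end{equation}

\begin{definition}\label{def:CP}
The sum/integral of type $\rCP$ is
\begin{multline}\label{ICP}
I^\rCP_N(t;z,h)=\sum_{n+2p=N}\frac{\rho^n}{2^{n+p}\,p!}\sum_{\substack{y_1,\dots,y_n\in\Lambda\\ y_1<\dots<y_n}}\ \sum_{m\in\Z^p}\ \oint_{|w_c|=1}\prod_{c=1}^pZ^{m_c}S(y_{n+2c-1})\frac{dw_c}{2\pi iw_c}\\
\times\prod_{i=1}^n\chi(y_i)\prod_{1\le i<j\le N}(y_j-y_i)\prod_{i=1}^NV(y_i),
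\end{multline}
where $y_{n+2c-1}=q^{m_c/2}w_c$ and $y_{n+2c}=q^{m_c/2}/w_c$.
\end{definition}

Both expressions equal $1$ for $N=0$. The poles of $s$ and $S$ on the contours are cancelled by the Vandermonde products. We show below that the sums of integrals converge absolutely. For $N=1$ only $p=0$ occurs, and we recover the abelian indices of \cite{TMM2} up to normalisation.

\subsection{Main theorem}

The dual parameters are
\begin{equation}
\tilde a_j=(\tau/2-A_j,\alpha_j),\qquad\tilde b_j=(\tau/2-B_j,\beta_j),\qquad \tilde t_j=q^{1/2}/t_j,\qquad \tilde r_j=q^{1/2}/r_j .
\end{equation}
In both cases, passing to these parameters and to rank $\tN$ replaces $Y$ by $\widetilde Y=q/Y$.

\begin{theorem}\label{thm:main}
\textup{(i)} Assume \eqref{domP} and $q<|Y|<1$. Put
\[
\zeta=(-1)^{\tN-1}\eta\,q^\nu Y,\qquad \tilde\zeta=(-1)^{\tN-1}\eta\,q^{\nu+1}/Y.
\]
Then
\begin{equation}\label{mainP}
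I^\rP_N(a,b;\nu,\eta)=(-1)^{\tN\beta}\eta^\alpha e^{\pi i\nu(2A-\tN\tau)}\frac{(\tilde\zeta;q)_\infty}{(\zeta;q)_\infty}\prod_{j,l}G(a_j+b_l)\;I^\rP_{\tN}\big(\tilde a,\tilde b;\nu,(-1)^{N_f}\eta\big).
\end{equation}
\textup{(ii)} Assume \eqref{domCP}. Then
\begin{equation}\label{mainCP}
I^\rCP_N(t;z,h)=\Big(\frac{q^{1/2}}Y\Big)^hg_h(Yz)\,g_h(Y/z)\prod_jg_0(t_j^2)\prod_{j<l}g(t_jt_l)\;I^\rCP_{\tN}(\tilde t;z,h).
\end{equation}
\end{theorem}

\begin{remark}
For $N_f\geq1$ both parameter domains are non-empty and invariant under the duality map, so neither side needs analytic continuation. The restriction $\nu\ge0$ loses nothing, since $\xi\mapsto-\xi$ exchanges $a$ with $b$ and reverses $\nu$.
\end{remark}

We deduce the theorem from the following expansion. Write $t_J=\prod_{j\in J}t_j$ and
\begin{equation}\label{Theta}
\Theta(y)=y^h\,\frac{\theta(q^hZy^2;q^2)}{\theta(q^hZ;q^2)} .
\end{equation}

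\begin{prop}\label{prop:fact}
Under the assumptions of Definitions~\ref{def:P} and~\ref{def:CP}, respectively, and with $\zeta$ as above,
\begin{equation}\label{fact}
I^\rP_N=\sum_{|J|=N}C^\rP_J\,F_J(t,r;\zeta),\qquad I^\rCP_N=\sum_{|J|=N}C^\rCP_J\,F_J(t,t;Y/z),
\end{equation}
where
\begin{align}
C^\rP_J&=\prod_{j\in J}\Big(e^{2\pi i\nu A_j}\eta^{\alpha_j}\prod_{l\notin J}G(a_l-a_j)\prod_{l}G(a_j+b_l)\Big),\label{CP1}\\
C^\rCP_J&=\Theta(t_J)\prod_{j\in J}g_0(t_j^2)\prod_{\substack{i,j\in J\\ i<j}}g(t_it_j)\prod_{j\in J,\ l\notin J}\frac{(q/t_jt_l;q)_\infty}{(t_l/t_j;q)_\infty}.\label{CP2}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We match the term $J$ on the left with the term $J^c$ on the right. Tildes denote quantities of the dual theory. In both cases the arguments of the two series are related as in Theorem~\ref{thm:kaj}, because $q^{-\tN}\prod_lt_lr_l=q/Y^2$ (with $r=t$ in the $\rCP$ case). It remains to compare coefficients.

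(i) We have $\tilde a_j-\tilde a_l=a_l-a_j$, and \eqref{Gprop} gives $G(\tilde a_l+\tilde b_j)=(-1)^{\alpha_l+\beta_j}/G(a_l+b_j)$. The factor $(-1)^{N_f\alpha_l}$ which this produces for each $l\notin J$ cancels against the change of $\eta$. Hence
\[
C^\rP_J/\widetilde C^\rP_{J^c}=(-1)^{\tN\beta}\eta^\alpha e^{\pi i\nu(2A-\tN\tau)}\prod_{j,l}G(a_j+b_l).
\]
This does not depend on $J$, and \eqref{mainP} follows.

(ii) The dual value of $Z$ is $\widetilde Z=qz/Y$. One checks that $\widetilde Z\,\tilde t_{J^c}^{\,2}=Zt_J^2$ and $t_J/\tilde t_{J^c}=q^{1/2}/Y$. Using $g_\varepsilon(q/y)=1/g_\varepsilon(y)$, we get
\[
C^\rCP_J/\widetilde C^\rCP_{J^c}=\Big(\frac{q^{1/2}}Y\Big)^h\frac{\theta(q^h\widetilde Z;q^2)}{\theta(q^hZ;q^2)}\prod_jg_0(t_j^2)\prod_{j<l}g(t_jt_l).
\]
Theorem~\ref{thm:kaj} supplies the further factor $(q/Z;q)_\infty/(q/\widetilde Z;q)_\infty$. Its product with the quotient of theta functions is $g_h(Z)\,g_h(q/\widetilde Z)=g_h(Yz)\,g_h(Y/z)$.
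\end{proof}

In both halves of the proof of Proposition~\ref{prop:fact}, we collect single points and pairs of points into one $2$-form. The same device is used for the real and complex eigenvalues of the real Ginibre ensemble \cite{Sinclair}.

\subsection{Proof of Proposition~\ref{prop:fact} for type $\rP$}\label{sec:proofP}

\emph{Step 1: reduction to a $2$-form.} Put $x_j=-a_j$ for $j\geq1$, and $x_0=(-3\tau/4,0)$. Let
\[
W^\natural(\xi)=\begin{cases}W(\xi),&N\text{ even},\\ W(\xi)/s(\xi-x_0),&N\text{ odd},\end{cases}
\qquad\qquad
\phi(\xi)=W^\natural(\xi)\sum_{d=1}^Ne^{\pi i(N+1-2d)u}\,e_d .
\]
In this subsection, sums over the points $x_j$ include $j=0$ exactly when $N$ is odd. The function $\phi$ changes sign under $u\mapsto u+1$. Up to integer shifts, its poles in the lower half plane are at most simple and lie at $x_j-k\varpi$ with $k\ge0$. Define
\begin{align*}
\omega_0&=\frac12\iint s(\xi-\xi')\,\phi(\xi)\wedge\phi(\xi')\,d\xi\,d\xi',\\
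\omega_1&=i\sum_{m\ge1}(-1)^m\int_0^1\phi(w+m\tau/2,0)\wedge\phi(w-m\tau/2,m+1)\,dw .
\end{align*}
The first integrand is regular, because $\phi(\xi)\wedge\phi(\xi')$ vanishes at $u=u'$. Put $\lambda=\int s(\xi-x_0)\phi(\xi)\,d\xi$ for odd $N$, and $\lambda=0$ for even $N$. We claim that
\begin{equation}\label{wedgeP}
I^\rP_N=c_N\big\langle e^{\omega_0+\omega_1}\wedge(1+\lambda)\big\rangle,\qquad c_N=(-i)^{N(N-1)/2}.
\end{equation}
Indeed, $\prod_{i<j}[u_i-u_j]=c_N\det(e^{\pi i(N+1-2d)u_i})$. By Lemmas~\ref{lem:db} and~\ref{lem:sn}, the degree $n$ part of $e^{\omega_0}\wedge(1+\lambda)$ gives the $n$ single points of \eqref{IP}. For odd $N$ we apply Lemma~\ref{lem:sn} to $\xi_1,\dots,\xi_n,x_0$, and the factors $s(\xi_i-x_0)$ turn $W^\natural$ back into $W$. The term $\omega_1^p/p!$ gives the $p$ pairs, since on a pair $W^\natural W^\natural=(-1)^{N(m+1)}WW$ by \eqref{pair}.

\emph{Step 2: estimates.} By \eqref{Gprop},
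\begin{equation}\label{Wshift}
\frac{W(\xi-\varpi)}{W(\xi)}=\eta\,q^\nu\prod_l\frac{[B_l-u]}{[A_l+u-\tau]} .
\end{equation}
As $\im u\to-\infty$, the modulus of this ratio tends exponentially fast to $q^{\nu+(N-1)/2}|Y|$. Thus $\phi(\xi-k\varpi)=O(|Y|^k)$, uniformly for $\xi$ on any horizontal line whose translates by $\Z\tau$ avoid the poles. The real axis is such a line. The residues at $x_j-k\varpi$ obey the same bound. We may therefore move contours to $-i\infty$, and define
\[
R_j=-2\pi i\kappa\sum_{k\ge0}(-1)^k\Res_{\xi=x_j-k\varpi}\phi(\xi).
\]

\emph{Step 3: evaluation of the $2$-form.} We show that
\begin{equation}\label{twoP}
\omega_0+\omega_1=\frac12\sum_{j,l}s(x_j-x_l)\,R_j\wedge R_l .
\end{equation}
Fix $\xi'$ with $u'$ real, and move the $\xi$-contour down. We meet the poles of $\phi$, and the poles of $s$ at $\xi'+\sigma-m\varpi$ with $m\ge1$. This gives
\begin{equation}\label{inner}
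\int s(\xi-\xi')\,\phi(\xi)\wedge\phi(\xi')\,d\xi=\sum_js(x_j-\xi')\,R_j\wedge\phi(\xi')+\frac i\kappa\sum_{m\ge1}(-1)^m\phi(\xi'+\sigma-m\varpi)\wedge\phi(\xi'),
\end{equation}
with uniform convergence in $\xi'$. We now integrate over $\xi'$.

In the first sum we again move the contour down. The poles of $\phi$ give $\sum_{j,l}s(x_j-x_l)R_j\wedge R_l$. The poles of $s(x_j-\xi')$ give a multiple of
\begin{equation}\label{extra}
R_j\wedge\sum_{k\ge0}(-1)^k\phi(x_j+\sigma-k\varpi),
\end{equation}
and we claim that this vanishes. For $j=0$, every term is zero because of the factor $1/s(\xi-x_0)$ in $\phi$. For $j\ge1$, write $\phi(\xi+\sigma)=\Omega(\xi)\phi(\xi)$. Then $\Omega(\xi)=\pm\prod_ls(a_l+\xi)s(b_l-\xi)$, with an additional factor $s(\xi-x_0)^2$ for odd $N$. This function is $\varpi$-periodic, and by \eqref{domP} it is regular and zero at $x_j$. Hence
\[
\phi(x_j+\sigma-k\varpi)=\Omega'(x_j)\Res_{x_j-k\varpi}\phi ,
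\]
and \eqref{extra} is a multiple of $R_j\wedge R_j=0$.

In the $m$th term of the second sum in \eqref{inner}, put $u'=w+m\tau/2$. By \eqref{pair} and \eqref{domP}, the integrand is independent of $\varepsilon'$ and holomorphic in the strip $|\im w|\le\frac m2\im\tau$. It is also $1$-periodic, so the $w$-contour can be moved to the real axis. The two values of $\varepsilon'$ then contribute $-2\omega_1$ in total. This proves \eqref{twoP}. It also shows that the $m$th term of $\omega_1$ is $O(|Y|^m)$, so that \eqref{IP} converges, locally uniformly in the parameters.

\emph{Step 4: the residues.} For odd $N$, moving the contour down gives $\lambda=\sum_js(x_j-x_0)R_j$. Insert this and \eqref{twoP} into \eqref{wedgeP}, and use Lemmas~\ref{lem:db} and~\ref{lem:sn} once more. The result is a sum over subsets $J$ of size $N$. Subsets containing $0$ drop out, because $s$ vanishes at the origin. Since $s(\xi-k\varpi)=(-1)^ks(\xi)$, for either parity of $N$ we obtain
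\[
I^\rP_N=\sum_{\substack{J\subset\{1,\dots,N_f\}\\|J|=N}}\ \sum_{k\in\Z^J_{\ge0}}(-2\pi i\kappa)^N\Res_{\xi_j=x_j-k_j\varpi}\ \prod_{\substack{i,j\in J\\i<j}}[u_i-u_j]\,s(\xi_i-\xi_j)\prod_{j\in J}W(\xi_j).
\]
The term $k=0$ equals $C^\rP_J$, by the last relation in \eqref{sprop} and the residue of $G$. Relative to this term, the three parts of the integrand contribute as follows.
\begin{itemize}
\item By \eqref{Wshift}, $W(\xi_j)$ gives
$\big((-1)^{N_f}\eta\,q^{\nu+(N-1)/2}Y\big)^{k_j}\prod_l(t_jr_l;q)_{k_j}/(qt_j/t_l;q)_{k_j}$.
\item The factors $[u_i-u_j]$ give $q^{-(N-1)|k|/2}\prod_{i<j}(t_iq^{k_i}-t_jq^{k_j})/(t_i-t_j)$.
\item The factors $s(\xi_i-\xi_j)$ give $(-1)^{(N-1)|k|}$.
\end{itemize}
Their product is the summand of $F_J(t,r;\zeta)$. \qed

\subsection{Proof of Proposition~\ref{prop:fact} for type $\rCP$}

In this subsection residues are taken with respect to $dy/y$. We have $S(qy)=S(y)=-S(1/y)$. The poles of $S$ are the points $\pm q^k$, with residues $\mp\rho^2/2$.

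\emph{Step 1: reduction to a $2$-form.} Put $\phi(y)=V(y)\sum_{d=1}^Ny^{d-1}e_d$. This function is bounded near $0$, and
\begin{equation}\label{Vshift}
\frac{V(y/q)}{V(y)}=\prod_l\frac{1-y/t_l}{1-t_ly/q}\longrightarrow q^{N-1}Y^2\qquad(y\to\infty).
\end{equation}
So $\phi(q^{-k}y)=O(|Y|^{2k})$ away from the poles, and likewise for the residues. By \eqref{domCP} we have $|Y|^2<|Z|<1$. Hence the series
\[
\hat\phi(y)=\sum_{k\in\Z}Z^k\phi(q^ky),\qquad R_j=\sum_{k\ge0}Z^{-k}\Res_{y=q^{-k}/t_j}\phi(y)
\]
converge absolutely. Define
\begin{align*}
\omega_0&=\frac{\rho^2}4\sum_{\substack{y,y'\in\Lambda\\y<y'}}\chi(y)\chi(y')\,\phi(y)\wedge\phi(y'),\qquad\qquad
\lambda=\frac\rho2\big(\hat\phi(1)+(-1)^h\hat\phi(-1)\big),\\
\omega_1&=\frac12\sum_{m\in\Z}Z^m\oint_{|y|=q^{m/2}}S(y)\,\phi(y)\wedge\phi(q^m/y)\,\frac{dy}{2\pi iy}.
\end{align*}
Apply Lemma~\ref{lem:db} on $\Lambda$ with $k(y,y')=\operatorname{sgn}(y'-y)$ and $\ell=1$. The Pfaffian equals $1$ on increasing sequences, so
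\begin{equation}\label{wedgeCP}
I^\rCP_N=\big\langle e^{\omega_0+\omega_1}\wedge(1+\lambda)\big\rangle .
\end{equation}

\emph{Step 2: cancellation of poles.} We expand each contour in $\omega_1$ to infinity. There are three families of candidate poles.
\begin{itemize}
\item The poles of $\phi(q^m/y)$ are at $y=q^{m+k}t_j$ with $k\ge0$. Such a point lies outside the contour only if $m+k<0$, and it is then a zero of $V(y)$. These points do not contribute.
\item The poles of $\phi(y)$ are at $y=q^{-k}/t_j$ with $k\ge0$. If $m+k\ge0$, the pole lies outside the contour. If $m+k<0$, it is cancelled, since $\phi(q^{m+k}t_j)=0$. We may therefore sum over all $m$ and $k$.
\item The pole of $S$ at $\pm q^k$ lies outside the contour when $k<k'$, where $k'=m-k$.
\end{itemize}
All the resulting sums converge absolutely, which proves the convergence of \eqref{ICP}. We find
\[
\omega_1=\frac12\sum_jS(t_j)\,R_j\wedge\hat\phi(t_j)+\frac{\rho^2}4\sum_\pm\sum_{k<k'}\pm Z^{k+k'}\phi(\pm q^k)\wedge\phi(\pm q^{k'}).
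\]
For $k<k'$ we have $q^k>q^{k'}$ and $-q^k<-q^{k'}$. The last sum therefore cancels the terms of $\omega_0$ in which $y$ and $y'$ have the same sign, leaving
\begin{equation}\label{twoCP}
\omega_0+\omega_1=\frac12\sum_jS(t_j)\,R_j\wedge\hat\phi(t_j)-(-1)^h\frac{\rho^2}4\,\hat\phi(1)\wedge\hat\phi(-1).
\end{equation}

\emph{Step 3: theta function identities.} Since $q<|Z|<1$, a holomorphic function on $\C^*$ with $f(qy)=f(y)/Z$ is zero. A meromorphic function with this quasi-periodicity and simple poles is thus determined by its residues. The function
\[
K(y)=-\frac{(q;q)_\infty^2\,\theta(Zy)}{\theta(Z)\,\theta(y)}
\]
is of this kind, with residue $1$ at $y=1$. Comparing residues gives
\begin{equation}\label{pf}
\hat\phi(y)=\sum_jK(t_jy)R_j,\qquad K(y)+(-1)^hK(-y)=-\frac{2(q^2;q^2)_\infty^2\,\Theta(y)}{\theta(y^2;q^2)} .
\end{equation}
Consequently
\begin{equation}\label{lamCP}
\lambda=-(q;q)_\infty\sum_j\frac{\Theta(t_j)}{\theta(t_j^2;q^2)}R_j,\qquad \omega_0+\omega_1=\sum_{j<l}H(t_j,t_l)\,R_j\wedge R_l,
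\end{equation}
where
\[
H(y,y')=\tfrac12\big(S(y)-S(y')\big)K(yy')-(-1)^h\tfrac{\rho^2}4\big(K(y)K(-y')-K(-y)K(y')\big).
\]
We claim that
\begin{equation}\label{H}
H(y,y')=\frac{(q;q)_\infty^2}{\theta(y^2;q^2)\,\theta(y'^2;q^2)}\cdot\frac{y'\,\theta(y/y')\,\Theta(yy')}{\theta(yy')} .
\end{equation}
Both sides are divided by $Z$ under $y\mapsto qy$. For generic $y'$ they have simple poles at $y=1/y'$, $1$ and $-1$, modulo $q^{\Z}$. Using $\theta(y)=\theta(y;q^2)\theta(qy;q^2)$ and \eqref{pf}, the residues on both sides are, respectively,
\[
-S(y'),\qquad \frac{(q;q^2)^2_\infty\,\Theta(y')}{2\,\theta(y'^2;q^2)},\qquad -(-1)^h\frac{(q;q^2)^2_\infty\,\Theta(y')}{2\,\theta(y'^2;q^2)} .
\]
This proves \eqref{H}.

\emph{Step 4: the residues.} The function \eqref{Theta} has the form required in Lemma~\ref{lem:okada}, with $z_1=(q^hZ)^{1/2}$ and $z_2=-q^{-h}z_1$. By \eqref{wedgeCP}, \eqref{lamCP}, \eqref{H} and Lemmas~\ref{lem:db} and~\ref{lem:okada},
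\[
I^\rCP_N=\sum_{|J|=N}\Theta(t_J)\prod_{j\in J}\frac{-(q;q)_\infty}{\theta(t_j^2;q^2)}\prod_{\substack{i,j\in J\\i<j}}\frac{t_j\,\theta(t_i/t_j)}{\theta(t_it_j)}\;\Big\langle\bigwedge_{j\in J}R_j\Big\rangle .
\]
Expanding the Vandermonde determinant and using \eqref{Vshift},
\[
\Big\langle\bigwedge_{j\in J}R_j\Big\rangle=\prod_{\substack{i,j\in J\\i<j}}\frac{1-t_j/t_i}{t_j}\prod_{j\in J}\frac{-\prod_l(q/t_jt_l;q)_\infty}{(q;q)_\infty\prod_{l\ne j}(t_l/t_j;q)_\infty}\;F_J(t,t;Y^2/Z).
\]
Here $Y^2/Z=Y/z$. Finally, $(1-t_j/t_i)\,\theta(t_i/t_j)=(t_i/t_j;q)_\infty(t_j/t_i;q)_\infty$, so the coefficient of $F_J$ reduces to \eqref{CP2}. \qed

\section{Special cases and physical interpretation}\label{sec:phys}

\subsection{Evaluation formulas and monopole superpotentials}

For $N_f=N$, the sum/integrals on the right of \eqref{mainP} and \eqref{mainCP} equal $1$. Theorem~\ref{thm:main} then gives two product evaluations in every rank. For $N=1$ these are the mirror symmetry identities of \cite{TMM1,TMM2}. At the boundary $Y=q$ of the domain we obtain a further transformation.

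\begin{cor}\label{cor:mon}
Let $N,M\ge0$ and $N_f=N+M+2$. Assume \eqref{domP} and the balancing conditions
\[
A+B=(M+1)\tau,\qquad\alpha\equiv\beta\pmod 2 .
\]
Then
\begin{equation}\label{mon}
I^\rP_N\big(a,b;0,(-1)^{M+1}\big)=(-1)^\alpha\prod_{j,l}G(a_j+b_l)\;I^\rP_M\big(\tilde a,\tilde b;0,(-1)^{N+1}\big).
\end{equation}
\end{cor}

\begin{proof}
In \eqref{mainP} take $\nu=0$ and $\eta=(-1)^{M+1}$, so that $\zeta=Y$ and $\tilde\zeta=\widetilde Y$. Let the parameters tend to the given ones from inside the domain, so that $Y\to q$ and $\widetilde Y\to1$. The left side is continuous, and $(\widetilde Y;q)_\infty/(Y;q)_\infty\sim1-\widetilde Y$. It therefore suffices to show that $(1-\widetilde Y)I^\rP_{M+2}\to I^\rP_M$, where both are evaluated at the dual parameters.

We use \eqref{wedgeP} in rank $M+2$. The forms $\omega_0$ and $\lambda$ have finite limits. By \eqref{pair}, the $m$th term of $\omega_1$ is
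\[
\widetilde Y^m\big(i\,e_1\wedge e_{M+2}+O(q^{m/2})\big),
\]
uniformly in the parameters. Thus $\omega_1$ equals $i\,e_1\wedge e_{M+2}/(1-\widetilde Y)$ plus a form with a finite limit. The singular term has square zero. Its coefficient in \eqref{wedgeP} involves only the components of $\phi$ along $e_2,\dots,e_{M+1}$, and these make up the function $\phi$ of rank $M$. The limit is therefore $i(-1)^M(c_{M+2}/c_M)\,I^\rP_M=I^\rP_M$.
\end{proof}

For $M=0$, \eqref{mon} evaluates the $\U(N)$ sum/integral with $N+2$ flavours. If moreover $N=1$ and all $\alpha_j=\beta_j=0$, it reads
\[
\frac{(q^2;q^2)_\infty}{(q;q^2)_\infty}\sum_{\varepsilon=0,1}q^\varepsilon\oint\prod_{j=1}^3g_\varepsilon(t_jy)\,g_\varepsilon(r_j/y)\,\frac{dy}{2\pi iy}=\prod_{j,l=1}^3g_0(t_jr_l),\qquad\prod_{j=1}^3t_jr_j=q .
\]
This is the beta integral of \cite{GHKR}, which was proved there by a different method.

In our proof, the right side of this formula comes entirely from the sum over $m$ in the dual $\U(2)$ theory. If only the terms with $p=0$ were kept in \eqref{IP}, the right side of \eqref{mainP} would tend to zero while the left side would not. The sectors with $p>0$ are therefore necessary for the duality.

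\subsection{Aharony duality on $\RP^2\times S^1$}

The BPS configurations on $S^2\times S^1$ are labelled by a flux and a holonomy on $S^1$ that commutes with it. A configuration on the quotient also requires a lift of the antipodal map to the gauge bundle.

For the $\rP$ condition this lift reverses the flux. The flux and the lift together form an $N$-dimensional representation of the normaliser of $\U(1)$ in $\mathrm{SU}(2)$. This group has two characters, labelled by $\varepsilon$, which are the flat connections of \cite{TMM1}. It also has a two-dimensional irreducible representation for each $m\ge1$, which describes two colours with fluxes $(m,-m)$ exchanged by the antipodal map. The $S^1$ holonomy is integrated over the centraliser, a product of unitary groups. This gives the single points and the pairs in \eqref{IP}, with the symmetry factor $1/n!\,p!$.

Each weight of the matter fields contributes a factor $G$, and each root contributes $1/G$. By \eqref{sprop} and \eqref{pair}, these combine into the integrand of \eqref{IP}. The factor belonging to a pair is
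\[
i(-1)^m[m\tau]=(-1)^{m+1}\big(q^{-m/2}-q^{m/2}\big).
\]
The parameters $\nu$ and $\eta$ are the flux and the discrete fugacity of the topological symmetry.

For the $\rCP$ condition the lift preserves the flux. It defines a bilinear form on the eigenspace with flux $m$, which is symmetric for even $m$ and antisymmetric for odd $m$. The centraliser is then a product of orthogonal and symplectic groups. The holonomy has pairs of eigenvalues $w^{\pm1}$ at any flux, and unpaired eigenvalues $\pm1$ at even flux. These are the pairs and the points of $\Lambda$ in \eqref{ICP}, and the numerical coefficients there come from the Weyl integration formula on each component. The parameters $z$ and $h$ are the fugacity and the $\RP^2$ holonomy of the topological symmetry.

The magnetic theory of \cite{Aharony} has gauge group $\U(\tN)$, $N_f$ dual flavours, $N_f^2$ mesons, and two singlets that correspond to the electric monopole operators. Its singlet fields account for the prefactors in Theorem~\ref{thm:main}, up to monomials. In \eqref{mainP} each meson is mapped to itself, while the two monopole singlets are exchanged and give one multiplet on $S^2\times S^1$. In \eqref{mainCP} the monopole singlets and the diagonal mesons are mapped to themselves, while the other mesons are exchanged in pairs. Corollary~\ref{cor:mon} corresponds to the duality of \cite{BBP}, in which both monopole operators appear in the superpotential.

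\section{Concluding remarks}\label{sec:concl}

We have extended the index on $\RP^2\times S^1$ to unitary gauge groups and proved Aharony duality for both parity conditions. Several questions remain.

For symplectic and orthogonal gauge groups the sectors can be listed in the same way. However, the residue expansions of dual theories then have different numbers of terms, so the termwise comparison used here is not enough.

Mirror symmetry exchanges the $\rP$ and $\rCP$ conditions in abelian theories \cite{MT}. A non-abelian version would require adjoint matter, whose poles do not fit into our Pfaffians.

Finally, \eqref{mon} has the form of the identities that underlie star-star relations. It may lead to a multi-component version of the lattice model of \cite{GHKR}, in which the spins range over both single points and pairs.

\end{document}
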